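\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KK}{\overline{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{{\bf The Hadwiger number of the complements of Kneser graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Xu and Zhou proved that the Hadwiger number $h$ of the complement of the Kneser graph $K(n,k)$ is at least its chromatic number $\chi$. We determine $h$ asymptotically at both ends of the range of parameters. If $k=o(\log n)$, then $h\sim(k-1)\sqrt{2n/(2k^2-k)}\,\chi$, and if $n/k\le\log n/\log\log n$, then $h\sim\frac12(1+\frac kn)\binom nk$. For all $n\ge 2k+1\ge5$ we find an odd complete minor of order $\Omega(\sqrt{n/k}\,\chi)$. It follows that $h>\frac43\chi$ with finitely many exceptions, and the constant $\frac43$ is best possible.
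\end{abstract}

\section{Introduction}

A {\em $K_t$-minor} of a graph $G$ is given by $t$ disjoint sets of vertices, called {\em branch sets}, each inducing a connected subgraph and every two joined by an edge. The minor is {\em odd} if one can choose spanning trees of the branch sets and colour each tree properly with the same two colours, so that every two trees are joined by a monochromatic edge. The largest orders of a complete minor and of an odd complete minor are the {\em Hadwiger number} $h(G)$ and the {\em odd Hadwiger number} $h_o(G)$. Thus $h_o(G)\le h(G)$.

Hadwiger's conjecture \cite{Had} is the statement that $h(G)$ is never smaller than the chromatic number $\chi(G)$. Its analogue for $h_o$ was disproved in \cite{KSSW}, and counterexamples to the conjecture itself have been announced in \cite{OAI}.

For $n\ge 2k+1\ge 5$, let $\KK(n,k)$ be the complement of the Kneser graph: its vertices are the $k$-subsets of an $n$-set, and distinct subsets are adjacent when they intersect. Thomassen \cite{Tho} found that for large $k$ the graph $\KK(3k-1,k)$ violates Haj\'os' conjecture on subdivisions. This led Xu and Zhou \cite{XZ} to prove that $h(\KK(n,k))\ge\chi(\KK(n,k))$. Chen, Naserasr, Wang and Zhou \cite{CNWZ} proved the same inequality for $h_o$, with an additive gap $\Omega(1.5^k)$ when $n\le 3k-1$. Costa, Luu, Wood and Yip \cite{CLWY} verified Hadwiger's conjecture for all inflations of $\KK(n,k)$ with $n\le3k-1$. The minors of $\KK(n,k)$ constructed in these papers have order $O(\chi)$. For $k=2$, where $\KK(n,k)$ is the line graph of $K_n$, more is known: DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite[Section 6]{DDFMMS} showed that
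\begin{equation}\label{eq:line}
\left(\tfrac12-o(1)\right)n^{3/2}\le h(\KK(n,2))\le n^{3/2}.
\end{equation}

Our aim is to find the actual size of $h(\KK(n,k))$. Logarithms are natural, and we write
$$
N=\binom nk,\qquad \omega=\binom{n-1}{k-1},\qquad s=\frac nk,\qquad c_k=(k-1)\sqrt{\frac{2}{k(2k-1)}}.
$$
Here $N=s\omega$ is the order of $\KK(n,k)$ and $\omega$ is its clique number. Its chromatic number lies between $\omega$ and $2\omega$, and is asymptotic to $\omega$ as $s\to\infty$ (see Lemma \ref{le:known}).

\begin{theorem}\label{th1}
Let $n\ge 2k+1\ge5$ and $G=\KK(n,k)$.
\begin{itemize}
\item[\rm (a)] If $n\le 3k-2$, then $h(G)=\lfloor (N+\omega)/2\rfloor$.
\item[\rm (b)] If $n$ is sufficiently large and $s\le\log n/\log\log n$, then
$$
\left(1-e^{-n^{1/5}}\right)\frac{N+\omega}{2}\le h(G)\le\frac{N+\omega}{2}.
$$
\item[\rm (c)] For every $\eps>0$ there is $\delta=\delta(\eps)>0$ such that, if $k\le\delta\log n$, then
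$$
(1-\eps)\,c_k\sqrt n\,\omega\le h_o(G)\le h(G)\le(c_k\sqrt n+2)\,\omega.
$$
\item[\rm (d)] There are absolute constants $c,C>0$ such that, for all $n$ and $k$,
$$
c\sqrt{s\min\{k,\log s\}}\;\omega\le h_o(G)\le h(G)\le C\min\left\{\sqrt{sk},\ \frac{s\log\log n}{\log s}\right\}\omega.
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
There is an absolute constant $c'>0$ such that
$$
h_o(\KK(n,k))\ge c'\sqrt{n/k}\;\chi(\KK(n,k))
$$
whenever $n\ge2k+1\ge5$. For all but finitely many of these pairs $(n,k)$,
$$
h(\KK(n,k))>\tfrac43\,\chi(\KK(n,k)),
$$
and this fails if $\frac43$ is replaced by any larger constant.
\end{corollary}

Part (c) gives both $h$ and $h_o$ asymptotically for every fixed $k$. For $k\ge3$ it improves the bounds of \cite{XZ,CNWZ} by a factor of order $\sqrt n$. For $k=2$ it improves both sides of (\ref{eq:line}): the line graph of $K_n$ has Hadwiger number $(1/\sqrt3+o(1))n^{3/2}$. The constant $\frac43$ in Corollary \ref{cor1} is the limit of $h/\chi$ along Thomassen's graphs.

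Part (d) gives the order of magnitude whenever $k=O(\log n)$. It also shows that the range of $s$ in (b) cannot be extended beyond a fixed power of $\log n$. Between these two ranges we do not determine the order of magnitude. Nor do we compute our constants, so for small $n$ the inequality $h\ge\chi$ still rests on \cite{XZ}.

Projective planes were already used for the lower bound in (\ref{eq:line}). To prove (c) we combine planes of varying orders with graphs of random linear maps. The proof of (b) is built on the intersecting family of Lovett, Solomon and Zhang \cite[Section 6]{LSZ}, whose members contain one block of a partition and meet all the others.

\section{Preliminaries}

As in \cite{XZ}, the ground set is $[n]=\{1,\ldots,n\}$, its elements are {\em labels}, and a family of sets {\em covers} the labels in its union. Two disjoint families of $k$-sets are joined by an edge of $\KK(n,k)$ exactly when they cover a common label.

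\begin{lemma}[Erd\H{o}s, Ko and Rado \cite{EKR}; Baranyai \cite{Bar}]\label{le:known}
The graph $\KK(n,k)$ has clique number $\omega$ and chromatic number $\lceil N/\lfloor s\rfloor\rceil$.
\end{lemma}

The next bound is a special case of one due to Stiebitz \cite{Sti}.

\begin{lemma}\label{le:half}
$h(\KK(n,k))\le (N+\omega)/2$.
\end{lemma}

\begin{proof}
The one-vertex branch sets of a $K_t$-minor form a clique, so there are at most $\omega$ of them. Hence $N\ge 2t-\omega$.
\end{proof}

\begin{lemma}[{\cite[Theorem 3.5.1]{GR}}]\label{le:vt}
A connected vertex-transitive graph has a matching that misses at most one vertex.
\end{lemma}

The following form of the spread lemma is needed only for the upper bound in Theorem \ref{th1}(d).

\begin{lemma}[\cite{ALWZ,FKNP}]\label{le:spread}
There is an absolute constant $C_0\ge1$ such that the following holds for large $n$. Let $U_1,\ldots,U_t$ be subsets of $[n]$, not necessarily distinct, such that every nonempty $S\subseteq[n]$ lies in at most $(C_0\log n)^{-|S|}t$ of them. Then a uniformly random subset of $[n]$ contains some $U_i$ with probability greater than $1/2$.
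\end{lemma}

We also use the theorems of Hall and Vizing, the prime number theorem, and Chernoff's bound. The last states that, for $0<\gamma<1$, a binomial variable with mean at least $\mu$ is at most $(1-\gamma)\mu$ with probability at most $e^{-\gamma^2\mu/3}$, and one with mean at most $\mu$ is at least $(1+\gamma)\mu$ with probability at most $e^{-\gamma^2\mu/3}$.

Our last lemma here transfers odd minors to larger parameters.

\begin{lemma}\label{le:lift}
Let $2\le j\le k$ and $2j+1\le m\le n$, and let $\FF$ be the family of $k$-sets $A\subseteq[n]$ with $|A\cap[m]|\ge j$. Then
$$
h_o(\KK(n,k))\ge\left\lfloor |\FF|\Big/\binom mj\right\rfloor h_o(\KK(m,j)).
$$
\end{lemma}

\begin{proof}
Put $r=\lfloor|\FF|/\binom mj\rfloor$. Let each $A\in\FF$ share a unit weight equally among the $j$-subsets of $A\cap[m]$. By symmetry each $j$-subset of $[m]$ receives weight at least $r$. So, given any $u$ of these $j$-sets, at least $ru$ members of $\FF$ contain one of them. By Hall's theorem there are distinct $k$-sets $A(J,i)\supseteq J$, for $J\in\binom{[m]}{j}$ and $1\le i\le r$.

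Take the coloured trees of an odd complete minor of $\KK(m,j)$, and for each $i$ copy them, with their colours, by the map $J\mapsto A(J,i)$. Two copies of the same tree are joined by a monochromatic edge $A(J,i)A(J,i')$. Copies of two trees joined by a monochromatic edge $JJ'$ are joined by the monochromatic edge $A(J,i)A(J',i')$.
\end{proof}

For a $k$-set $A$, put $A^-=A\setminus\{\max A\}$. A given $(k-1)$-set $T$ equals $A^-$ for exactly $n-\max T$ sets $A$. The number of $k$-sets $A$ with $x\in A^-$ is
\begin{equation}\label{eq:ax}
a_x=\omega-\binom{x-1}{k-1},\qquad\text{where}\qquad \binom{x-1}{k-1}\le\left(\frac xn\right)^{k-1}\omega.
\end{equation}
Finally, note that
\begin{equation}\label{eq:ck}
c_k^2=1-\frac2k+\frac1{2k-1}=\int_0^1(1-u^{k-1})^2\,du,\qquad \frac13\le c_k^2<1.
\end{equation}

\section{Proof of Theorem \ref{th1}}

\subsection{$n\le 3k-2$}

\begin{lemma}\label{le:a}
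If $2k+1\le n\le3k-2$, then $h(\KK(n,k))\ge\lfloor(N+\omega)/2\rfloor$.
\end{lemma}

\begin{proof}
Let $H$ be the graph on $\binom{[n-1]}{k}$ in which two sets are adjacent if they share exactly one label. It is vertex-transitive. If two vertices $A,A'$ share $k-1$ labels, then one shared label together with $k-1$ of the $n-k-2$ labels in $[n-1]\setminus(A\cup A')$ forms a common neighbour. So $H$ is connected, and Lemma \ref{le:vt} gives a matching of size $\lfloor(N-\omega)/2\rfloor$.

Each matched pair is connected in $\KK(n,k)$ and covers $2k-1>n-k$ labels, so its union meets every $k$-set. These pairs, together with the $\omega$ single vertices containing $n$, are the branch sets of a complete minor.
\end{proof}

\subsection{$s\le\log n/\log\log n$}

\begin{lemma}\label{le:b}
If $n$ is sufficiently large and $2<s\le\log n/\log\log n$, then $h(\KK(n,k))\ge(1-e^{-n^{1/5}})(N+\omega)/2$.
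\end{lemma}

\begin{proof}
The hypothesis gives $s^s\le n$. Put $w=\lceil3s/4\rceil$ and $m=\lfloor(n-1)/w\rfloor$, so that $3/4\le w/s\le5/4$ and $m\ge n/(2s)$. Fix $m$ disjoint $w$-subsets of $[n-1]$, called {\em blocks}. Let $u(A)$ be the number of blocks disjoint from a set $A$. Call $A$ {\em typical} if it contains a block and $0.1m\le u(A)\le0.49m$.

We first show that almost every $k$-set is typical. Let $X$ contain each label independently with probability $1/s$. It misses a given block with probability $(1-1/s)^w$, which lies between $4^{-5/4}>0.17$ and $e^{-3/4}<0.48$. So the condition on $u(X)$ fails with probability $e^{-\Omega(m)}$. The probability that $X$ contains no block is at most $\exp(-ms^{-w})$, and
$$
ms^{-w}\ge\frac n{2s}\cdot\frac1{s\,n^{3/4}}\ge\frac{n^{1/4}}{\log^2n}.
$$
Since $k$ is the most likely value of $|X|$, we have $\Pr(|X|=k)\ge1/(n+1)$. Hence the proportion of $k$-sets that are not typical is at most
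$$
\eta:=2(n+1)\exp(-n^{1/4}/\log^2n).
$$

Let $\Gamma$ be the group of permutations of $[n]$ that map blocks to blocks and fix the labels outside the blocks. Define a graph $H$ on the typical $k$-subsets of $[n-1]$ by joining $A$ and $A'$ if they lie in the same $\Gamma$-orbit, $A\cap A'\ne\emptyset$, and $A\cup A'$ meets every block. There are no loops, as $u(A)>0$. Since $\Gamma$ acts on $H$ by automorphisms, each orbit induces a regular graph.

To bound its degree, take a vertex $A$, put $u=u(A)$, and fix a block contained in $A$. Choose any $u$ of the other $m-u-1$ blocks met by $A$ and exchange them with the $u$ blocks missed by $A$. The image of $A$ is a neighbour of $A$, and different choices give different neighbours. So the degree is at least
$$
\binom{m-u-1}{u}\ge2^{\min\{u,\,m-2u-1\}}\ge2^{m/100}.
$$
By Vizing's theorem, a $\Delta$-regular graph has a matching that misses at most a proportion $1/(\Delta+1)$ of its vertices. Thus $H$ has a matching missing at most $2^{-m/100}N$ vertices.

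Take as branch sets the matched pairs and, as single vertices, the typical $k$-sets containing $n$. Every branch set covers a whole block and every pair covers a label of each block, so every pair is joined to all other branch sets. The single vertices share the label $n$. We obtain a complete minor of order at least $(N+\omega)/2-(\eta+2^{-m/100})N$, which suffices for large $n$.
\end{proof}

\subsection{$k\le\delta\log n$}

We begin with the upper bound, which needs no restriction on $k$.

\begin{lemma}\label{le:upper}
For all $n\ge2k+1\ge5$ we have $h(\KK(n,k))\le(c_k\sqrt n+2)\omega$.
\end{lemma}

\begin{proof}
Let $\BB_1,\ldots,\BB_t$ be the branch sets of a complete minor, and let $d_x$ be the number of them that cover $x$. Rename the labels so that $\omega\ge d_1\ge\cdots\ge d_n$, and put $D=(\sum_xd_x^2)^{1/2}$. Each of the $t^2$ ordered pairs $(\BB_b,\BB_{b'})$ covers a common label, so $t\le D$.

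Fix $y\in[n]$. List the members of $\BB_b$ so that each one after the first meets an earlier one. A member $A$ other than the first covers at most $\min\{|A\cap[y]|,k-1\}=|A^-\cap[y]|$ new labels of $[y]$. For the first member this bound is exceeded by at most one. Summing over all branch sets gives
$$
\sum_{x\le y}d_x\le t+\sum_{x\le y}a_x.
$$
Multiply by $d_y-d_{y+1}\ge0$, where $d_{n+1}=0$, and sum over $y$. By the Cauchy--Schwarz inequality,
$$
D^2\le td_1+\sum_xa_xd_x\le D\omega+D\Big(\sum_xa_x^2\Big)^{1/2}.
$$
By (\ref{eq:ax}), (\ref{eq:ck}) and the identity $\sum_x\binom{x-1}{k-1}=n\omega/k$, we have
$$
\sum_xa_x^2\le\omega^2\left(n-\frac{2n}k+\sum_{x=1}^n\left(\frac xn\right)^{2k-2}\right)\le\omega^2(c_k^2n+1).
$$
Therefore $t\le D\le\omega+\omega\sqrt{c_k^2n+1}\le(c_k\sqrt n+2)\omega$.
\end{proof}

To approach this bound, we arrange for label $x$ to be covered about $a_x$ times, with the largest label of each $k$-set spent on connectivity. We first construct families of $(k-1)$-sets that pairwise cover a common label, and then add the largest labels.

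For the rest of this subsection fix $0<\eps\le1/16$ and a prime $q\ge2/\eps$, and assume that
\begin{equation}\label{eq:range}
q^k\le n^{1/20}.
\end{equation}
Asymptotic notation refers to $n\to\infty$ with $\eps$ and $q$ fixed, and is uniform in $k$. In particular $k=O(\log n)$. Set
$$
\tau=(1-5\eps)c_k\sqrt n,\qquad M=\lfloor(1-3\eps)\tau\omega\rfloor.
$$

\begin{lemma}\label{le:families}
For large $n$ there are families $\TT_1,\ldots,\TT_M$ of $(k-1)$-subsets of $[n]$ such that
\begin{itemize}
\item[\rm (a)] every two of the families cover a common label;
\item[\rm (b)] each $T\in\bigcup_b\TT_b$ has $\max T>\eps n$ and belongs to at most $n-\max T-\eps n^{0.9}$ of the families.
\end{itemize}
\end{lemma}

\begin{proof}
\textsf{Step 1: Cells.}\,
Choose the integer $d$ with $n^{1/4}/q<q^d\le n^{1/4}$. Let $Q$ consist of one nonzero vector from each one-dimensional subspace of $\mathbb F_q^{d+1}$. Then $|Q|<q^{d+1}/(q-1)\le(1+\eps)q^d$.

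Put $g(x)=1-(x/n)^{k-1}$. On $[0,n]$ this function is decreasing and $|g'|\le k/n$. Also $g(x)\ge\eps$ for $x\le(1-\eps)n$, and $a_x\ge g(x)\omega$ by (\ref{eq:ax}). For a label $x$ with $\eps n<x\le(1-\eps)n$, let $r(x)$ be the least prime not smaller than $\tau/(q^dg(x))$. Let $I(x)$ be the interval of $q^d(r(x)^2+r(x)+1)$ consecutive integers beginning at $x$. By the prime number theorem,
$$
r(x)=(1+o(1))\frac{\tau}{q^dg(x)}=\Theta(n^{1/4}).
$$
Consequently $|I(x)|=O(n^{3/4})$ and
\begin{equation}\label{eq:cell}
|I(x)|\,g(x)^2\le(1+\eps)\tau^2/q^d,\qquad |I(x)|\,g(x)\ge(r(x)+1)\tau.
\end{equation}

Starting from $\lfloor\eps n\rfloor+1$, lay such intervals end to end until every label in $(\eps n,(1-\eps)n]$ is covered. By (\ref{eq:ck}), the sum of $g(y)^2$ over these labels is at least $c_k^2n-2\eps n-O(1)\ge(1-7\eps)c_k^2n$. Each interval contributes at most $(1+\eps)\tau^2/q^d$ to this sum. So the number of intervals is at least
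$$
\frac{(1-7\eps)\,q^d}{(1+\eps)(1-5\eps)^2}\ge(1+\eps)q^d\ge|Q|,
$$
where we used $(1+\eps)^2(1-5\eps)^2\le(1-4\eps)^2\le1-7\eps$.

Keep $|Q|$ of the intervals, call them {\em cells}, and denote them by $L_v$, $v\in Q$. They all lie in $(\eps n,n-n^{0.9}]$. Write $r_v=r(\min L_v)$, and identify $L_v$ with $\mathbb F_q^d\times\Pi_v$, where $\Pi_v$ is the point set of a projective plane of order $r_v$.

\medskip
\textsf{Step 2: Admissible sets.}\,
Call a $(k-1)$-set $T$ {\em admissible} if $\eps n<\max T\le n-n^{0.9}$, it has at most one label in each cell, and the vectors $v$ with $T\cap L_v\ne\emptyset$ are linearly independent. Moving labels within their cells preserves admissibility. Two admissible sets are {\em similar} if they meet the same cells and agree outside the cells. The largest labels of similar sets $T,T'$ differ by $O(n^{3/4})$, so
\begin{equation}\label{eq:similar}
n-\max T'=(1+o(1))(n-\max T).
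\end{equation}

Fix $y\in L_v$ and put $x=\min L_v$. Generate a uniformly random $k$-set $A$ containing $y$ by starting with $y$ and adding labels one at a time. Call an added label {\em bad} if it exceeds $n-n^{0.9}$, or if it lies in a cell whose index is in the span of the indices of the cells already met. This span has at most $q^k$ elements. So, by (\ref{eq:range}), a bad label occurs with probability $O(k(n^{-0.1}+q^kn^{-1/4}))=o(1)$.

If no bad label occurs and $y\in A^-$, then $A^-$ is admissible. Hence the number of $k$-sets $A$ for which $A^-$ is admissible and contains $y$ is at least
$$
a_y-o(\omega)\ge\big(g(x)-k|L_v|/n-o(1)\big)\omega=(1-o(1))g(x)\omega.
$$
Sum this over $y\in L_v$; no $A$ is counted twice. By (\ref{eq:cell}), a uniformly random $k$-set $A$ satisfies
\begin{equation}\label{eq:hit}
\Pr(A^-\text{ is admissible and meets }L_v)\ge(1-o(1))(r_v+1)\tau/s.
\end{equation}

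\medskip
\textsf{Step 3: One random family.}\,
Put $l=\lceil(1+\eps)s/\tau\rceil$, and note that $s/\tau\ge\sqrt n/k\to\infty$. Choose the following uniformly and independently:
\begin{itemize}
\item $k$-sets $A_1,\ldots,A_l$;
\item a linear map $f:\mathbb F_q^{d+1}\to\mathbb F_q^d$;
\item for each $v\in Q$, a line of $\Pi_v$ together with an ordering $p_{v,1},\ldots,p_{v,r_v+1}$ of its points.
\end{itemize}
The second subscript of $p_{v,j}$ is read modulo $r_v+1$. Retain those indices $i$ for which $A_i^-$ is admissible. For each retained $i$, form $T_i$ from $A_i^-$ as follows. For every cell $L_v$ met by $A_i^-$, if $i$ is the $j$th retained index for which $A_i^-$ meets $L_v$, replace the label of $A_i^-$ in $L_v$ by the label $(f(v),p_{v,j})$ of $L_v$. Let $\TT$ be the family of the sets $T_i$.

Call the outcome {\em full} if each $L_v$ is met by $A_i^-$ for at least $r_v+1$ retained indices $i$. By (\ref{eq:hit}) the number of such indices is binomial with mean at least $(1+\eps-o(1))(r_v+1)$. So the outcome is full with probability $1-\exp(-\Omega(n^{1/4}))$.

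In a full outcome, for every $v$, the family $\TT$ covers all labels $(f(v),p)$ of $L_v$ with $p$ on the chosen line. Consider two full outcomes, with maps $f$ and $f'$. The kernel of $f-f'$ is nonzero, so $f(v)=f'(v)$ for some $v\in Q$. The two lines chosen in $\Pi_v$ have a common point. Therefore the two families cover a common label.

Now condition on $A_1,\ldots,A_l$ and fix a retained $i$. The cells met by $A_i^-$ have linearly independent indices $v$, so the corresponding values $f(v)$ are independent and uniform. The points $p_{v,j}$ used in $T_i$ are uniform in their planes, and are independent of each other and of $f$. Thus $T_i$ is uniform among the sets similar to $A_i^-$. Removing the conditioning, we see that for admissible $T$ the probability that $i$ is retained and $T_i=T$ is the average of $(n-\max T')/N$ over the sets $T'$ similar to $T$. By (\ref{eq:similar}),
\begin{equation}\label{eq:load}
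\Pr(T\in\TT)\le(1+o(1))\,l\,(n-\max T)/N.
\end{equation}

\medskip
\textsf{Step 4: Independent copies.}\,
Let $\TT_1,\ldots,\TT_M$ be independent copies of $\TT$. We have $Ml/N\le(1-3\eps)(1+\eps)+o(1)$. So by (\ref{eq:load}) the number of families containing an admissible $T$ is binomial with mean at most $(1-2\eps)(n-\max T)$. With probability $1-\exp(-\Omega(n^{0.9}))$ this number is at most
$$
(1-\eps)(n-\max T)\le n-\max T-\eps n^{0.9}.
$$
Both $M$ and the number of admissible sets are $\exp(O(\log^2n))$. Hence, with positive probability, this bound holds for every admissible $T$ and all $M$ outcomes are full. Then (a) and (b) hold.
\end{proof}

\begin{lemma}\label{le:trees}
$h_o(\KK(n,k))\ge(1-o(1))M$.
\end{lemma}

\begin{proof}
Fix families $\TT_1,\ldots,\TT_M$ as in Lemma \ref{le:families}, and let $R=\{1,\ldots,\lfloor\eps n\rfloor\}$. For $1\le b\le M$, let $W_b$ be a uniformly random $(k-1)$-subset of $R$, and let $Z_b$ contain each label of $[n]\setminus R$ with probability $n^{-0.8}$. All these choices are independent.

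We proceed in stages $b=1,\ldots,M$, building at most one tree at each stage. Its vertices will be of two kinds, {\em inner} and {\em outer}. At stage $b$, a label $y$ is {\em free} for $T\in\TT_b$ if $y>\max T$ and $T\cup\{y\}$ is not an outer vertex of an earlier tree. The stage {\em succeeds} if
\begin{itemize}
\item[(i)] there is no $b'<b$ with $W_{b'}=W_b$ and $Z_{b'}\cap Z_b\ne\emptyset$;
\item[(ii)] for each $T\in\TT_b$, at least two labels of $Z_b$ are free for $T$.
\end{itemize}
If it fails, we build nothing. If it succeeds, let $z=\min Z_b$. The inner vertices of the new tree are the root $W_b\cup\{z\}$ and its children $W_b\cup\{y\}$, $y\in Z_b\setminus\{z\}$. For each $T\in\TT_b$ choose a label $y_T\in Z_b\setminus\{z\}$ that is free for $T$, and attach the outer vertex $T\cup\{y_T\}$ to $W_b\cup\{y_T\}$.

An inner vertex has exactly one label outside $R$, while an outer vertex has at least two. By (i) no inner vertex is used twice. An outer vertex $A$ can arise only from $T=A^-$, so by the choice of free labels no outer vertex is used twice. We have therefore built disjoint trees in $\KK(n,k)$. Colour their vertices by the parity of the distance from the root. All outer vertices get the same colour, and by Lemma \ref{le:families}(a) every two trees have intersecting outer vertices. So the trees form an odd complete minor.

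It remains to show that each stage succeeds with probability $1-o(1)$, since then some outcome has $(1-o(1))M$ trees. As $M\le\sqrt n\,\omega$, condition (i) fails with probability at most
$$
\frac{M\cdot n\cdot n^{-1.6}}{\binom{|R|}{k-1}}\le n^{-0.1}\,\frac{\binom{n-1}{k-1}}{\binom{|R|}{k-1}}\le n^{-0.1}(2/\eps)^k\le n^{-0.05},
$$
by (\ref{eq:range}). Whatever happened at earlier stages, Lemma \ref{le:families}(b) shows that each $T\in\TT_b$ has at least $\eps n^{0.9}$ free labels, all outside $R$. Given the earlier stages, the number of them in $Z_b$ is binomial with mean at least $\eps n^{0.1}$. So (ii) fails with probability at most $n^k\exp(-\Omega(n^{0.1}))=o(1)$.
\end{proof}

\begin{corollary}\label{cor:c}
For every $\eps'>0$ there is $\delta>0$ such that $h_o(\KK(n,k))\ge(1-\eps')c_k\sqrt n\,\omega$ whenever $2\le k\le\delta\log n$.
\end{corollary}

\begin{proof}
Take $\eps=\min\{\eps'/9,1/16\}$. By Lemma \ref{le:trees} there is $n_0$ such that $h_o(\KK(n,k))\ge(1-9\eps)c_k\sqrt n\,\omega$ whenever $n\ge n_0$ and (\ref{eq:range}) holds. If $\delta$ is small enough, both conditions follow from $2\le k\le\delta\log n$.
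\end{proof}

\subsection{Arbitrary $s$ and $k$}

\begin{lemma}\label{le:dlower}
There is an absolute constant $c>0$ such that
$$
h_o(\KK(n,k))\ge c\sqrt{s\min\{k,\log s\}}\;\omega.
$$
\end{lemma}

\begin{proof}
Let $\delta$ be given by Corollary \ref{cor:c} for $\eps'=1/2$. If $\delta\log s<2$, then $s$ is bounded and a clique of order $\omega$ suffices. Otherwise put
$$
j=\min\{k,\lfloor\delta\log s\rfloor\},\qquad m=\min\{n,\lceil4js\rceil\}.
$$
Then $2\le j\le\delta\log m$ and $2j+1\le m\le5js$. Since $c_j>1/2$, Corollary \ref{cor:c} gives
$$
h_o(\KK(m,j))\ge\frac{j}{4\sqrt m}\binom mj.
$$

Let $\FF$ be as in Lemma \ref{le:lift}. We claim that $|\FF|\ge\max\{N/2,\binom mj\}$. If $m=n$, then $|\FF|=N$, and the claim holds because $j\le k<n/2$. Suppose that $m<n$, so that $4j<k$. For a uniformly random $k$-set $A$, the hypergeometric variable $|A\cap[m]|$ has mean $\mu=m/s\ge4j\ge8$ and variance at most $\mu$. By Chebyshev's inequality it is smaller than $j$ with probability at most $16/(9\mu)<1/2$. Thus $|\FF|\ge N/2\ge\frac12\binom n{j+1}\ge\binom nj\ge\binom mj$, as claimed.

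It follows that $\lfloor|\FF|/\binom mj\rfloor\ge N/(4\binom mj)$. By Lemma \ref{le:lift},
$$
h_o(\KK(n,k))\ge\frac{Nj}{16\sqrt m}\ge\frac{\sqrt{sj}\;\omega}{16\sqrt5}.
$$
Since $j\ge\min\{k,\frac\delta2\log s\}$, the result follows.
\end{proof}

\begin{lemma}\label{le:dupper}
There is an absolute constant $C$ such that
$$
h(\KK(n,k))\le CN\log\log n/\log s.
$$
\end{lemma}

\begin{proof}
By increasing $C$ we may assume that $n$ is large. Let $h=h(\KK(n,k))$ and $\lambda=2N/h\ge2$. In a $K_h$-minor, the number $t$ of branch sets with at most $\lambda$ vertices is at least $h/2$, so $N\le\lambda t$. Let $U_1,\ldots,U_t$ be the sets of labels covered by these branch sets.

Let $S\subseteq[n]$ be nonempty. If $S\subseteq U_i$, then some member of the $i$th branch set contains at least $|S|/\lambda$ labels of $S$. Any $j$ given labels lie in at most $s^{-j}N$ of the $k$-sets. Since the branch sets are disjoint, the number of $i$ with $S\subseteq U_i$ is at most
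$$
2^{|S|}s^{-|S|/\lambda}N\le(2\lambda s^{-1/\lambda})^{|S|}\,t.
$$
If $2\lambda s^{-1/\lambda}\le1/(C_0\log n)$, then by Lemma \ref{le:spread} some subset of $[n]$ and its complement each contain one of the $U_i$. This is impossible, as the $U_i$ are nonempty and pairwise intersect. Hence $\log s<\lambda\log(2C_0\lambda\log n)$. So either $\lambda\ge\log n\ge\log s$, or $\log s<\lambda\log(2C_0\log^2n)$. In both cases $\lambda=\Omega(\log s/\log\log n)$.
\end{proof}

We can now assemble Theorem \ref{th1}. Parts (a) and (b) combine Lemma \ref{le:half} with Lemmas \ref{le:a} and \ref{le:b}. Part (c) is Lemma \ref{le:upper} together with Corollary \ref{cor:c}. Since $sk=n$, part (d) is given by Lemmas \ref{le:upper}, \ref{le:dlower} and \ref{le:dupper}.

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $G=\KK(n,k)$. Lemma \ref{le:known} gives $\chi(G)\le2\omega$, and $\min\{k,\log s\}\ge\log2$, so the first assertion follows from Theorem \ref{th1}(d). In particular, there is an absolute constant $s_0\ge3$ such that $h(G)>\frac43\chi(G)$ whenever $s>s_0$.

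For $s\le s_0$, Theorem \ref{th1}(b), Lemma \ref{le:known} and the inequality $N\ge\binom n2$ give
$$
\frac{h(G)}{\chi(G)}=\big(1+O(n^{-2})\big)\,\frac{\lfloor s\rfloor}2\left(1+\frac kn\right).
$$
If $s\ge3$, then $\frac{\lfloor s\rfloor}2(1+\frac kn)>\frac32$. If $s<3$, then $n\le3k-1$ and
$$
\frac{\lfloor s\rfloor}2\left(1+\frac kn\right)=1+\frac kn\ge\frac43+\frac1{3n},
$$
with equality for $n=3k-1$. So $h(G)/\chi(G)>\frac43$ for all large $n$, and the ratio tends to $\frac43$ along $n=3k-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ}
R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, {\em Ann. of Math.} 194 (2021), 795--815.

\bibitem{Bar}
Zs. Baranyai, On the factorization of the complete uniform hypergraph, in: {\em Infinite and Finite Sets (Keszthely, 1973)}, North-Holland, 1975, 91--108.

\bibitem{CNWZ}
M. Chen, R. Naserasr, L. Wang and S. Zhou, Odd Hadwiger's conjecture for the complements of Kneser graphs, arXiv:2505.10097.

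\bibitem{CLWY}
J. Costa, E. Luu, D. R. Wood and J. H. Yip, Verifying Hadwiger's conjecture for examples of graphs with $\alpha(G)=2$, arXiv:2512.17114.

\bibitem{DDFMMS}
M. DeVos, Z. Dvo\v{r}\'ak, J. Fox, J. McDonald, B. Mohar and D. Scheide, A minimum degree condition forcing complete graph immersion, {\em Combinatorica} 34 (2014), 279--298; arXiv:1101.2630.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{FKNP}
K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, {\em Ann. of Math.} 194 (2021), 475--495.

\bibitem{GR}
C. Godsil and G. Royle, {\em Algebraic Graph Theory}, Springer, 2001.

\bibitem{Had}
H. Hadwiger, \"Uber eine Klassifikation der Streckenkomplexe, {\em Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

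\bibitem{KSSW}
M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson, Disproof of the odd Hadwiger conjecture, preprint, 2025.

\bibitem{LSZ}
S. Lovett, N. Solomon and J. Zhang, From DNF compression to sunflower theorems via regularity, arXiv:1903.00580.

\bibitem{OAI}
OpenAI, A counterexample to Hadwiger's conjecture, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{Sti}
M. Stiebitz, On Hadwiger's number---a problem of the Nordhaus--Gaddum type, {\em Discrete Math.} 101 (1992), 307--317.

\bibitem{Tho}
C. Thomassen, Some remarks on Haj\'os' conjecture, {\em J. Combin. Theory Ser. B} 93 (2005), 95--105.

\bibitem{XZ}
G. Xu and S. Zhou, Hadwiger's conjecture for the complements of Kneser graphs, {\em J. Graph Theory} 84 (2017), 5--16; arXiv:1503.06912.

\end{thebibliography}

\end{document}
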